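\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZF}{{\sf ZF}}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\AD}{{\sf AD}}
\newcommand{\DC}{{\sf DC}}
\newcommand{\MM}{{\sf MM}}
\newcommand{\FA}{{\sf FA}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\Pmax}{\mathbb{P}_{\max}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\ran}{\operatorname{ran}}
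\newcommand{\WO}{\mathrm{WO}}
\newcommand{\res}{\!\restriction\!}

\title{The determinacy needed for Martin's Maximum\\ in $\mathbb{P}_{\max}$ extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Woodin forced $\MM^{++}(\cc)$ by $\Pmax$ over models of $\AD_{\R}+$``$\Theta$ is regular''. We prove the converse: under $(*)^{++}$, the axiom $\MM(\cc)$ holds if and only if the determinacy ground model satisfies this theory. Hence $\ZFC+\MM(\cc)+(*)^{+}$ is equiconsistent with $\AD_{\R}+$``$\Theta$ is regular''. By the same method, Martin's Maximum fails whenever the Axiom of Choice is obtained over a $\Pmax$ extension by a set forcing which adds no $\omega_1$-sequences. In the Schindler--Yasuda model it fails for a poset of size $\cc^{+}$. We also construct a pointclass of universally Baire sets which is closed under complements and projections but is not productive.
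\end{abstract}

\section{Introduction}
Ever since Steel and Van Wesep \cite{SW}, models of determinacy have served as ground models for consequences of Martin's Maximum. Woodin showed that $\Pmax$ forces $\MM^{++}(\cc)$ over models of $\AD_{\R}+$``$\Theta$ is regular'' \cite[Theorem 9.39]{Wo}. Stronger ground models give failures of square above the continuum \cite{CLSSSZ,LS,BLS1}, and a class forcing over a Nairian model makes square fail everywhere \cite{BLS2}. Schindler and Yasuda \cite{SY} obtained the global fragment $\MM^{*,++}_{\cc}$. They force over a model $L^{F}(\Gamma,\R)$ of Woodin's hypothesis in which the sets of reals form a productive class of universally Baire sets.

These theorems give sufficient conditions on the ground model. This paper is about necessary ones. Steel and Zoble \cite{SZ} derived $\AD^{L(\R)}$ from $\MM(\cc)$, which is far below Woodin's hypothesis. We close this gap for $\Pmax$ extensions.

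Woodin's axiom $(*)^{++}$ says that there are $\Gamma\subset\Pow(\R)$ and an $L(\Gamma,\R)$-generic $G\subset\Pmax$ such that
\[ L(\Gamma,\R)\models\AD^{+}\quad\text{and}\quad \Pow(\R)\subset L(\Gamma,\R)[G]. \]
Names for sets of reals are coded by sets of reals, so we may and do assume that $\Gamma=\Pow(\R)\cap L(\Gamma,\R)$. Woodin proved that $(*)^{++}$ is equivalent to his axiom $(*)^{+}$ \cite{Wo2}. It holds in the $\Pmax$ extension of $L(\R)$, so its consistency follows from that of $\AD$.

Our first main result is the converse of Woodin's theorem.

\begin{mainthm}\label{main1}
Assume $\ZFC$, and suppose that $\Gamma$ and $G$ witness $(*)^{++}$. Then the following are equivalent.
\begin{enumerate}
\item $L(\Gamma,\R)\models\AD_{\R}+$``$\Theta$ is regular''.
\item $\MM^{++}(\cc)$.
\item $\MM(\cc)$.
\item $\FA^{+}(\Col(\omega_1,\R))$.
\end{enumerate}
\end{mainthm}

So under $(*)^{++}$ the forcing axiom for one $\sigma$-closed poset, with one name for a stationary set, implies all of $\MM^{++}(\cc)$. We also get an exact consistency strength.

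\begin{cor}\label{equi}
The following theories are equiconsistent.
\begin{enumerate}
\item $\ZF+\AD_{\R}+$``$\Theta$ is regular''.
\item $\ZFC+\MM(\cc)+(*)^{+}$.
\item $\ZFC+\MM^{++}(\cc)+(*)^{++}$.
\end{enumerate}
\end{cor}

Blue, Larson, and Sargsyan \cite[Question 1.8]{BLS1} ask whether $\ZFC+\MM$ can be forced over a model of determinacy by a countably complete homogeneous poset $\Pmax*\dot\Q$. Our second main result excludes the set forcings of the kind used in this program. It also locates the failure: $\MM$ fails already for posets as large as the forcing itself.

\begin{mainthm}\label{main2}
Let $W\models\ZF+\AD^{+}$. In $W$, let $\Pmax*\dot\Q$ be a set forcing, and let $X$ be a set which maps onto a dense subset of it. Let $G*H$ be $W$-generic with $W[G][H]\models\ZFC$. Suppose that one of the following holds.
\begin{enumerate}
\item Every function from $\omega_1$ to $W[G]$ in $W[G][H]$ belongs to $W[G]$.
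\item In $W[G]$, $\omega_1$-$\DC$ holds and $\dot\Q^{G}$ is $\sigma$-closed.
\end{enumerate}
Then
\[ W[G][H]\models\lnot\MM(|X|^{\aleph_0}). \]
\end{mainthm}

In particular, $\MM(\cc^{+})$ fails in the model of \cite[Main Theorem 1]{SY}, however the pointclass $\Gamma$ and the predicate $F$ are chosen (Corollary \ref{SYmodel}).

Our third main result concerns productivity, which asks that projections commute with the canonical extensions of universally Baire sets. Schindler and Yasuda ask whether productivity is automatic in their determinacy setting, and they point to the related \cite[Question 3]{FMW}; see also \cite[Section 2]{AS}. We show that in $\ZFC$ it does not follow from the closure properties of the pointclass.

\begin{mainthm}\label{main3}
Suppose that there is a proper class of Woodin cardinals. Then there is an inner model of $\ZFC$ in which there is a set of reals $A$ such that
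\begin{enumerate}
\item every set projective in $A$ is universally Baire, and
\item the pointclass of sets projective in $A$ is not productive.
\end{enumerate}
\end{mainthm}

We do not determine the strength of $\MM(\cc)$ without $(*)^{+}$. Also, Main Theorem \ref{main3} does not decide whether such a counterexample can be the class of all universally Baire sets or the class of projective sets.

The first two theorems rest on a version of reshaping, which goes back to Jensen and Solovay \cite{JS}. Schindler \cite{Sch} used the fact that reshaping preserves stationary sets to derive sharps from Bounded Martin's Maximum, and Lemma \ref{stat} adapts that idea. Here we reshape with respect to ordinal definability in the determinacy model. This needs no condensation, and it keeps the poset small. The third theorem uses a forcing in the style of Henle \cite{Hen} and Woodin's condensation argument for term relations.

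Section 2 collects the results we quote. Section 3 contains the reshaping argument. We prove the first two main theorems in Section 4 and the third in Section 5.

\medskip
\noindent{\large\bf Notation.}
\begin{itemize}
\item $\WO$ is the set of reals coding countable ordinals, and $|x|$ is the ordinal coded by $x\in\WO$.
\item $\Theta$ is the supremum of the ordinals onto which $\R$ can be mapped.
\item $\lh(t)$ is the length of the sequence $t$.
\item $\Col(\omega_1,X)$ is the set $X^{<\omega_1}$ ordered by extension.
\item $\kappa$-$\DC$ is dependent choice for sequences of length $\kappa$.
\end{itemize}

\section{Preliminaries}

\subsection{Forcing axioms}
\begin{defn}
$\MM(\kappa)$ says that for every stationary set preserving poset of size at most $\kappa$ and any $\aleph_1$ of its dense subsets, some filter meets them all. $\MM^{++}(\kappa)$ asks in addition that the filter interpret $\aleph_1$ given names for stationary subsets of $\omega_1$ as stationary sets. $\FA^{+}(\IP)$ is the corresponding statement for the single poset $\IP$, for $\aleph_1$ dense sets and one such name.
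\end{defn}

\begin{fact}[Baumgartner--Harrington--Kleinberg, \cite{BHK}]\label{shoot}
Let $S\subset\omega_1$ be stationary, and let $\Cl(S)$ be the poset of countable closed subsets of $S$ ordered by end-extension. Then $\Cl(S)$ adds a club contained in $S$, and every stationary subset of $S$ remains stationary.
\end{fact}

\subsection{Determinacy}
Under $\AD$ there is no injection of $\omega_1$ into $\R$. Hence $\omega_1^{N}$ is countable for every inner model $N$ of $\ZFC$.

\begin{fact}[Martin, Solovay, Woodin; see \cite{Lar2,Sol}]\label{adr}
Assume $\ZF+V=L(\Pow(\R))$.
\begin{enumerate}
\item If $\AD^{+}$ holds and $\AD_{\R}$ fails, then there is $A\subset\R$ such that every set of reals is ordinal definable from $A$ and a real.
\item If $\AD_{\R}$ holds and $\Theta$ is regular, then $\DC$ and $\AD^{+}$ hold.
\end{enumerate}
\end{fact}

For a real $z$, let $C_z$ be the set of $\alpha<\omega_1$ which are uncountable cardinals of $L[z]$. A function $f\colon\omega_1\to\omega_1$ has the \emph{correct type} if $f(\xi)>\sup f[\xi]$ for all $\xi$, and there is a function which assigns to each $\xi$ an increasing $\omega$-sequence cofinal in $f(\xi)$.

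\begin{fact}[Solovay, Martin; see \cite{Jac}]\label{partition}
Assume $\AD$.
\begin{enumerate}
\item Each $C_z$ is club in $\omega_1$, and every club in $\omega_1$ contains some $C_z$.
\item If the functions of the correct type are colored with two colors, then there is a club $C$ such that all $f\colon\omega_1\to C$ of the correct type have the same color.
\end{enumerate}
\end{fact}

\subsection{$\Pmax$}
We use the definitions of $\Pmax$ and of generic iterations from \cite[Chapter 4]{Wo}. A condition $(M,I,a)$ consists of a countable transitive model $M$, a normal ideal $I$ on $\omega_1^{M}$, and a set $a\subset\omega_1^{M}$. All its iterations of length at most $\omega_1$ are well-founded. For $A\subset\R$, the condition is \emph{$A$-iterable} if $A\cap M\in M$ and $j(A\cap M)=A\cap M'$ for every iteration $j\colon M\to M'$. It suffices to check this for countable iterations.

\begin{fact}[Woodin, \cite{Wo}; see also \cite{Lar} and {\cite[Section 2.4]{SY}}]\label{pmax}
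Let $W\models\ZF+\AD^{+}$, and let $G\subset\Pmax$ be $W$-generic.
\begin{enumerate}
\item $W[G]$ has the same reals as $W$, and it contains a bijection between $\R$ and $\omega_2$. If $\Theta^{W}$ is regular in $W$, then $\Theta^{W}=\omega_3^{W[G]}$.
\item For every set of reals $A\in W$, the $A$-iterable conditions are dense.
\item Let $x\in H_{\omega_2}^{W[G]}$. Then every sufficiently strong $(M,I,a)\in G$ has an iteration $j\in W[G]$ of length $\omega_1$ with $x\in\ran(j)$.
\end{enumerate}
\end{fact}

\begin{thm}[Woodin, {\cite[Theorem 9.39]{Wo}}]\label{woodin}
Let $W\models\ZF+V=L(\Pow(\R))+\AD_{\R}+$``$\Theta$ is regular'', and let $G\subset\Pmax$ be $W$-generic. Then $W[G]\models\omega_2\text{-}\DC+\MM^{++}(\cc)$. Over $W[G]$, the poset $\Add(\omega_3,1)$ forces $\ZFC$ and adds no sets of reals.
\end{thm}

\subsection{Universally Baire sets}
A set of reals $A$ is \emph{$\eta$-universally Baire} if there are trees $T$ and $U$ such that $A=p[T]$ and $\Col(\omega,\eta)$ forces that $p[T]$ and $p[U]$ are complements. In the extension we write $A^{*}$ for $p[T]$. The set $A$ is \emph{universally Baire} if it is $\eta$-universally Baire for all $\eta$. A pointclass of universally Baire sets is \emph{productive} if it is closed under complements and projections, and each of its members $B$ satisfies $(\exists^{\R}B)^{*}=\exists^{\R}(B^{*})$ in all generic extensions.

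The following criterion is essentially in \cite{FMW}.

\begin{lem}\label{criterion}
Assume $\ZFC$. Let $\eta$ be an infinite cardinal, and let $\mathcal H$ be a transitive model of $\ZFC^{-}$ in a countable language with $\Pow(\eta)\in\mathcal H$. Let $a\in\mathcal H$, and let $\tau\in\mathcal H$ be a $\Col(\omega,\eta)$-name. Suppose that
\[ \bar\tau^{g}=A\cap M[g] \]
whenever $M$ is the transitive collapse of a countable $Z\prec\mathcal H$ with $a,\eta,\tau\in Z$, and $g\subset\Col(\omega,\bar\eta)$ is $M$-generic. Here bars denote images under the collapse. Then $A$ is $\eta$-universally Baire.
\end{lem}
\begin{proof}
Let $T$ be the tree of attempts to build a real $x$, such a $Z$, a $Z$-generic filter $g$, and a name $\sigma\in Z$, such that $g$ interprets $\sigma$ as $x$ and a condition in $g$ forces $\sigma\in\tau$. Define $U$ in the same way with $\sigma\notin\tau$. By hypothesis $p[T]\subset A$ and $p[U]\cap A=\emptyset$. So the two projections are disjoint in all extensions.

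Let $g$ be $V$-generic, and let $\sigma\in\mathcal H$ name a real. In $V$, take $Z\prec\mathcal H$ of size $\eta$ with $\eta\cup\{a,\eta,\tau,\sigma\}\subset Z$. Then $Z$ and $g$ witness $\sigma^{g}\in p[T]\cup p[U]$ in $V[g]$. By absoluteness the projections also cover $\R^{V}$, so $A=p[T]$ in $V$.
\end{proof}

\section{Singular sequences}

\begin{defn}
Let $W$ be a transitive model of $\ZF$, and let $p\in W$. A sequence $t\in W$ of countable length is \emph{$p$-singular} if $\lh(t)$ has a cofinal subset of order type $\omega$ which is ordinal definable in $W$ from $p$ and $t$. If $t$ has length $\omega_1$ and its proper initial segments are in $W$, we let
\[ S_p(t)=\{\alpha<\omega_1\mid t\res\alpha\text{ is $p$-singular}\}. \]
\end{defn}

We first show that $S_p(t)$ is always nonstationary in a $\Pmax$ extension. We then show how forcing axioms make it stationary.

\subsection{Singular sequences in $\Pmax$ extensions}
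In this subsection, $W\models\ZF+\AD^{+}$ and $G\subset\Pmax$ is $W$-generic.

\begin{lem}\label{cover}
Let $Z\in W$ be nonempty, and let $t\in W[G]$ be a sequence of elements of $Z$ of length at most $\omega_1$. Then $t=\pi\circ x$ for some $\pi\colon\R\to Z$ in $W$ and some sequence of reals $x\in W[G]$. If $\lh(t)$ is countable, then $t\in W$.
\end{lem}
\begin{proof}
Let $\dot t$ name $t$. If the real $v$ codes a pair $(r,w)\in\Pmax\times\WO$ and $r$ decides $\dot t(|w|)$ as an element of $Z$, let $\pi(v)$ be that element. Otherwise let $\pi(v)$ be a fixed element of $Z$. Then $\ran(t)\subset\ran(\pi)$, and we choose $x$ by a well-order of $\R$ in $W[G]$. If $x$ is countable, then it is coded by a real, and so it is in $W$.
\end{proof}

\begin{lem}\label{nonstat}
Let $p,Z\in W$, and let $t\colon\omega_1\to Z$ be in $W[G]$. Then $S_p(t)$ is nonstationary in $W[G]$.
\end{lem}
\begin{proof}
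Write $t=\pi\circ x$ as in Lemma \ref{cover}. Let $A\in W$ be the set of reals which code a countable sequence of reals $y$ such that $\pi\circ y$ is $p$-singular. By Fact \ref{pmax}, there are an $A$-iterable $(M,I,a)\in G$, an iteration $j^{*}\in W[G]$ of it of length $\omega_1$, and $\bar x\in M$ with $j^{*}(\bar x)=x$. Let
\[ \bar S=\{\alpha<\omega_1^{M}\mid \text{some real in }A\cap M\text{ codes }\bar x\res\alpha\}. \]
Then $\bar S\in M$. By $A$-iterability, every iteration $j\colon M\to M'$ satisfies
\begin{equation}\label{moved}
j(\bar S)=\{\alpha<\omega_1^{M'}\mid \pi\circ(j(\bar x)\res\alpha)\text{ is $p$-singular}\}.
\end{equation}
In particular, $j^{*}(\bar S)=S_p(t)$. If $\bar S\in I$, then the critical points of the iteration $j^{*}$ form a club disjoint from $j^{*}(\bar S)$, and we are done.

Suppose that $\bar S\notin I$, and work in $W$. Let $z$ be a real coding $(M,I,a)$. Let $N$ be the class of sets hereditarily ordinal definable from the three parameters $p$, $\pi$, and $z$. Then $N\models\ZFC$, so $\gamma=\omega_1^{N}$ is countable.

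Since $M$ is countable in $N$, there is in $N$ an iteration $j\colon M\to M_\gamma$ of length $\gamma$, and $\omega_1^{M_\gamma}=\gamma$. Let $y=j(\bar x)$, so that $y\in N$. The model $M_\gamma$ is countable in $W$, and $j(\bar S)$ is positive for its ideal. So in $W$ we may continue the iteration by one step $k\colon M_\gamma\to M_{\gamma+1}$, using a generic filter which contains $j(\bar S)$. Then
\[ \gamma\in k(j(\bar S))\quad\text{and}\quad k(y)\res\gamma=y. \]
By (\ref{moved}), $\pi\circ y$ is $p$-singular. But $\pi\circ y$ is ordinal definable from $p$, $\pi$, and $z$. Hence $N$ contains a cofinal subset of $\gamma$ of order type $\omega$. This contradicts $\gamma=\omega_1^{N}$.
\end{proof}

\subsection{Singular sequences from forcing axioms}
In this subsection, $V\models\ZFC$, $W$ is an inner model of $\ZF$, and $X\in W$ is infinite. No determinacy is assumed.

\begin{defn}\label{generate}
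Let $p\in W$, and let $J\subset X$ be in $V$. We say that $(p,J)$ is \emph{$X$-generating} if
\begin{enumerate}
\item $X^{<\omega_1}\subset W$, and
\item for every $Y\subset X^{<\omega_1}$ there is a relation $R\in W$, ordinal definable in $W$ from $p$ and an element of $X$, such that
\[ Y=\{s\mid\exists u\in J\ (u,s)\in R\}. \]
\end{enumerate}
\end{defn}

Fix an $X$-generating pair $(p,J)$. For $\gamma\leq\omega_1$, $e\in X^{\gamma}$, and $b\in 2^{\gamma}$, define $t_{e,b}\colon\gamma\to X\times 2\times 2$ by
\[ t_{e,b}(\xi)=(e(\xi),\chi_J(e(\xi)),b(\xi)), \]
where $\chi_J$ is the characteristic function of $J$. By Definition \ref{generate}(1), $t_{e,b}\in W$ if $\gamma$ is countable. Let
\[ \mathbb{C}=\Col(\omega_1,X)\times\Col(\omega_1,2). \]
Let $\dot S$ be the $\mathbb{C}$-name for $S_p(t_{e,b})$, where $(e,b)$ is the generic pair of sequences.

\begin{lem}\label{stat}
For every stationary $T\subset\omega_1$, the poset $\mathbb{C}$ forces that $\dot S\cap T$ is stationary.
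\end{lem}
\begin{proof}
Let $e\colon\omega_1\to X$ be $V$-generic for the first factor, and work in $V[e]$. Then $e$ is onto, $T$ is stationary, and no countable sequences have been added. Let $b_0\in 2^{<\omega_1}$, and let $\dot C$ be a $\Col(\omega_1,2)$-name for a club. It suffices to find $\alpha\in T$ and $b\in 2^{\alpha}$ extending $b_0$ such that $b\Vdash\alpha\in\dot C$ and $t_{e\restriction\alpha,b}$ is $p$-singular.

Take a continuous $\in$-chain of length $\omega_1$ of countable elementary submodels of a large $H_\theta$, all containing $b_0$ and $\dot C$. Index it as $\langle N_\beta\mid\beta\in K_0\rangle$, where $N_\beta\cap\omega_1=\beta$. Then $K_0$ is club. Let $\dot K_0\in V$ be a name for $K_0$ which is forced to be club. In $V$, define
\[ Y=\{s\in X^{<\omega_1}\mid s\Vdash\lh(s)\in\dot K_0\}, \]
and in $V[e]$ let
\[ K=\{\beta<\omega_1\mid e\res\beta\in Y\}. \]
Then $K\subset K_0$, and $K$ is closed. It is also unbounded, because it contains every limit $\beta$ such that cofinally many ordinals below $\beta$ are forced into $\dot K_0$ by $e\res\beta$.

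Let $R$ be given for $Y$ by Definition \ref{generate}(2), and let $R$ be ordinal definable in $W$ from $p$ and $x\in X$. Since $T$ is stationary, there is $\alpha\in T$ such that
\begin{enumerate}
\item $\alpha$ is a limit point of $K$,
\item $x\in\ran(e\res\alpha)$, and
\item for every $\beta\in K\cap\alpha$ there is $\xi<\alpha$ with $e(\xi)\in J$ and $(e(\xi),e\res\beta)\in R$.
\end{enumerate}
We then have
\[ K\cap\alpha=\{\beta<\alpha\mid\exists\xi<\alpha\ [\chi_J(e(\xi))=1\land(e(\xi),e\res\beta)\in R]\}. \]
So for every $b\in 2^{\alpha}$, the set $K\cap\alpha$ is ordinal definable in $W$ from $p$ and $t_{e\restriction\alpha,b}$.

Choose $\beta_0<\beta_1<\cdots$ in $K$ with supremum $\alpha$. Let $\beta_n'$ be the least element of $K$ above $\beta_n$, so that $\beta_n'\leq\beta_{n+1}$. Starting from $b_0$, we define conditions $b_n\in N_{\beta_n}$. Given $b_n$, we have $\lh(b_n)<\beta_n$. Extend $b_n$ by zeros to length $\beta_n$, and put a $1$ at position $\beta_n$. The resulting condition is in $N_{\beta_n'}$. By elementarity it has an extension $b_{n+1}\in N_{\beta_n'}\subset N_{\beta_{n+1}}$ which forces some ordinal of the interval $(\beta_n,\beta_n')$ into $\dot C$.

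Let $b=\bigcup_n b_n$. Then $b\in2^{\alpha}$ and $b\Vdash\alpha\in\dot C$. If $\beta\in K$ and $\beta_n<\beta<\beta_{n+1}$, then $\lh(b_{n+1})<\beta_n'\leq\beta$, and so $b(\beta)=0$. Therefore
\[ \{\beta_n\mid n<\omega\}=\{\beta\in K\cap\alpha\mid\beta\geq\beta_0\land b(\beta)=1\}. \]
This set witnesses that $t_{e\restriction\alpha,b}$ is $p$-singular.
\end{proof}

\begin{thm}\label{reshape}
Suppose that $(p,J)$ is $X$-generating.
\begin{enumerate}
\item If $\FA^{+}(\Col(\omega_1,X))$ holds, then $S_p(t)$ is stationary for some $t\colon\omega_1\to X\times2\times2$.
\item If $\MM(|X|^{\aleph_0})$ holds, then $S_p(t)$ contains a club for some $t\colon\omega_1\to X\times2\times2$.
\end{enumerate}
\end{thm}
\begin{proof}
Replace $\mathbb{C}$ by its dense subset of pairs of sequences of equal length. This poset is isomorphic to $\Col(\omega_1,X)$. A condition $(e,b)$ of length at least $\alpha$ decides whether $\alpha\in\dot S$, and it forces $\alpha\in\dot S$ exactly if $t_{e,b}\res\alpha$ is $p$-singular.

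(1) By Lemma \ref{stat}, $\dot S$ names a stationary set. Take a filter which contains conditions of arbitrarily large countable length and interprets $\dot S$ as a stationary set. If $(e,b)$ is its union, then the interpretation of $\dot S$ is $S_p(t_{e,b})$.

(2) By Lemma \ref{stat} and Fact \ref{shoot}, the iteration $\mathbb{C}*\Cl(\dot S)$ preserves all stationary subsets of $\omega_1$ in $V$. Since $\mathbb{C}$ is $\sigma$-closed, the conditions $((e,b),\check c)$ with $c\subset\lh(e)$ are dense in it. There are at most $|X|^{\aleph_0}$ of them. Apply $\MM(|X|^{\aleph_0})$ to this dense subset, and to the dense sets given by $\max(c)>\xi$ for $\xi<\omega_1$. The union of the resulting filter consists of $e\in X^{\omega_1}$, $b\in2^{\omega_1}$, and a club contained in $S_p(t_{e,b})$.
\end{proof}

\section{Martin's Maximum in $\Pmax$ extensions}

\begin{proof}[Proof of Main Theorem \ref{main1}]
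Let $W=L(\Gamma,\R)$. The models $V$ and $W[G]$ have the same sets of reals. So they have the same subsets of $\omega_1$ and the same $\omega_1$-sequences of reals. A poset of size $\cc$, a sequence of $\aleph_1$ dense subsets of it, and a sequence of $\aleph_1$ names for subsets of $\omega_1$ are all coded by sets of reals. Hence $\MM^{++}(\cc)$ is absolute between $V$ and $W[G]$, and (1) implies (2) by Theorem \ref{woodin}. Clearly (2) implies (3) and (4).

Assume (3) or (4). We first check that $\Theta^{W}$ is regular. If $0<\alpha<\cc^{+}$, then $W[G]$ contains a prewellorder of $\R$ of length $\alpha$. A name for its rank function gives a surjection from $\Pmax\times\R$ onto $\alpha$ in $W$. Thus $\Theta^{W}=\cc^{+}$, which is regular in $V$ and hence in $W$.

Suppose that $\AD_{\R}$ fails in $W$. Let $A$ be as in Fact \ref{adr}(1), and let $J$ be the set of reals coding conditions in $G$.

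\medskip
\noindent{\bf Claim.} $(A,J)$ is $\R$-generating.

\noindent{\bf Proof.} Countable sequences of reals are coded by reals, so they are in $W$. Let $Y\subset\R^{<\omega_1}$. Then $Y$ is coded by a set of reals, so $Y=\dot Y^{G}$ for some name $\dot Y\in W$. Let $R$ be the set of $(u,s)\in\R\times\R^{<\omega_1}$ such that $u$ codes a condition which forces $\check s\in\dot Y$. Then $Y=\{s\mid\exists u\in J\ (u,s)\in R\}$. In $W$, the relation $R$ is coded by a set of reals, so it is ordinal definable from $A$ and a real. {\bf (Q.E.D. Claim.)}

\medskip
By Theorem \ref{reshape}, there is $t\colon\omega_1\to\R\times2\times2$ such that $S_A(t)$ is stationary. Since $t\in W[G]$, this contradicts Lemma \ref{nonstat}. So (1) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equi}]
Given a model of (1), pass to its $L(\Pow(\R))$, which satisfies (1) and $\AD^{+}$ by Fact \ref{adr}(2). By Theorem \ref{woodin}, its extension by $\Pmax*\Add(\omega_3,1)$ satisfies (3). Clearly (3) implies (2). A model of (2) satisfies $(*)^{++}$ by \cite{Wo2}, so it has an inner model of (1) by Main Theorem \ref{main1}.
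\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Let $V=W[G][H]$ and $\IP=\Pmax*\dot\Q$. Let $d\colon X\to\IP$ be a map in $W$ with dense range. Since $V\models\ZFC$, there is a $\IP$-name $\dot f$ whose interpretation maps an ordinal onto $\Pow(X\times X^{<\omega_1})^{W}$. Let
\[ p=(\IP,d,\dot f)\quad\text{and}\quad J=\{u\in X\mid d(u)\in G*H\}. \]

\noindent{\bf Claim.} $(p,J)$ is $X$-generating.

\noindent{\bf Proof.} Under either hypothesis, $H$ adds no countable sequences over $W[G]$. So $X^{<\omega_1}\subset W$ by Lemma \ref{cover}. Let $Y\subset X^{<\omega_1}$ have the name $\dot Y$, and let
\[ R=\{(u,s)\in X\times X^{<\omega_1}\mid d(u)\Vdash\check s\in\dot Y\}. \]
Then $R\in W$. Since $\ran(d)$ is dense, $Y=\{s\mid\exists u\in J\ (u,s)\in R\}$. There are an ordinal $\xi$ and $u\in J$ such that $d(u)\Vdash\dot f(\check\xi)=\check R$. This defines $R$ in $W$ from $p$, $\xi$, and $u$. {\bf (Q.E.D. Claim.)}

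\medskip
Suppose that $V\models\MM(|X|^{\aleph_0})$. By Theorem \ref{reshape}, there are $t\colon\omega_1\to X\times2\times2$ and a club $C\subset S_p(t)$ in $V$. Under hypothesis (1), both are in $W[G]$. This contradicts Lemma \ref{nonstat}.

Under hypothesis (2), work in $W[G]$. Let $q_0\in\dot\Q^{G}$ force that $\dot t$ and $\dot C$ are as above. By $\sigma$-closure and $\omega_1$-$\DC$, there is a descending sequence $\langle q_\xi\mid\xi<\omega_1\rangle$ such that $q_{\xi+1}$ decides $\dot t\res\xi$, decides $\dot C\cap(\xi+1)$, and forces some particular ordinal above $\xi$ into $\dot C$. These decisions determine a sequence $t'$ and a club $C'\subset S_p(t')$ in $W[G]$. This again contradicts Lemma \ref{nonstat}.
\end{proof}

\begin{cor}\label{SYmodel}
Let $W\models\ZF+\AD^{+}+$``$\Theta$ is regular'', and let $G*H\subset\Pmax*\Add(\omega_3,1)$ be $W$-generic. Suppose that $W[G]\models\omega_2$-$\DC$ and $W[G][H]\models\ZFC$, as is the case in \cite[Main Theorem 1]{SY}. Then $\MM(\cc^{+})$ fails in $W[G][H]$.
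\end{cor}
\begin{proof}
Let $X=\Pow(\R)^{W}$. In $W[G]$, each condition of $\Add(\omega_3,1)$ is coded by a set of reals, and each set of reals has a name coded by an element of $X$. So in $W$, the set $X$ maps onto a dense subset of the iteration. By $\omega_2$-$\DC$, the filter $H$ adds no $\omega_2$-sequences. Hence $\Theta^{W}=\omega_3=\cc^{+}$ in $W[G][H]$. The Wadge hierarchy of $W$ has $\Theta^{W}$ levels, each of size at most $\cc$. So $|X|^{\aleph_0}=\cc^{+}$, and Main Theorem \ref{main2} applies.
\end{proof}

\section{A pointclass which is not productive}
In this section we prove Main Theorem \ref{main3}. Assume that there is a proper class of Woodin cardinals. By theorems of Martin, Steel, and Woodin (see \cite{Lar3}), $\AD$ holds in $L(\R)$, and projective statements are absolute between any generic extensions $V[g]\subset V[g][h]$. By \cite[Chapter 6]{Mos}, every lightface projective relation has a lightface projective scale and a lightface projective uniformization. We identify reals with subsets of $\omega$.

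The set $A$ will code a very sparse unbounded set $E\subset\omega_1$ in an inner model. Its canonical extension will contain no new ordinals, and so it will be bounded once $\omega_1$ is collapsed.

\subsection{The model}
Let $P$ be the class of tuples $(\varphi,\Q,q,\sigma)$ with the following properties: $\varphi$ is a formula of second order arithmetic with one free variable, $\Q$ is a poset, $q\in\Q$, $\sigma\subset\Q\times\omega$ is regarded as a name for a real, and $q\Vdash_{\Q}\varphi(\sigma)$. Our model is $L[P]$.

\begin{lem}\label{cond}
Let $\lambda$ be an uncountable regular cardinal, let $M$ be countable and transitive, and let $\pi\colon(M,\in,\bar P)\to(L_\lambda[P],\in,P)$ be elementary. Then
\begin{enumerate}
\item $M=L_{\bar\lambda}[P]$ for some $\bar\lambda$, and
\item every generic extension $M[g]$ is correct about projective statements.
\end{enumerate}
\end{lem}
\begin{proof}
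Let $\Q,\sigma\in M$ be as above, and let $g\subset\Q$ be $M$-generic. We show that for every $\varphi$,
\begin{equation}\label{term}
\varphi(\sigma^{g})\iff\exists q\in g\ (\varphi,\Q,q,\sigma)\in\bar P.
\end{equation}
By genericity, the right side holds for $\varphi$ or for $\lnot\varphi$. So it suffices to prove the implication from right to left. Let $q$ witness the right side. Let $\langle\rho_n\mid n<\omega\rangle$ be a lightface projective scale on $\{x\mid\varphi(x)\}$. Its definition gives a scale in every generic extension of $V$.

Say that $r\leq\pi(q)$ \emph{fixes} $\rho_n$ if $(r,r)$ forces in $\pi(\Q)\times\pi(\Q)$ that the two copies of $\pi(\sigma)$ have the same $\rho_n$-norm. In that case any two $V$-generic filters containing $r$ give the same norm, as one sees by comparing both with a filter generic over the two of them.

The conditions fixing $\rho_n$ are dense below $\pi(q)$. Suppose that there is none below $r_0$. By symmetry we may then choose $(r_{i+1},u_i)\leq(r_i,r_i)$ forcing that the left copy has smaller norm than the right one. Since $u_{i+1}\leq r_{i+1}$, mutually generic filters through the conditions $u_i$ give an infinite descending sequence of norms, which is impossible.

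Fixing $\rho_n$ is expressed by the predicate $P$. By elementarity and genericity, there is a descending sequence of conditions $q_n\in g$ below $q$ such that $q_n$ decides $\sigma\cap n$ and $\pi(q_n)$ fixes $\rho_0,\dots,\rho_n$. In a sufficiently large collapse extension, choose $V$-generic filters $g_n\ni\pi(q_n)$. The reals $\pi(\sigma)^{g_n}$ satisfy $\varphi$ and converge to $\sigma^{g}$, and each norm is eventually constant on them. Hence $\varphi(\sigma^{g})$ holds there, and so in $V$. This proves (\ref{term}).

If $(\varphi,\Q,q,\sigma)\in\bar P$, then $\varphi(\sigma^{g})$ holds for every $M$-generic $g\ni q$. This is a projective statement about $M$, so it also applies to $V$-generic filters. Hence $\bar P\subset P$. If such a tuple from $M$ is not in $\bar P$, then $(\lnot\varphi,\Q,r,\sigma)\in\bar P$ for some $r\leq q$, so the tuple is not in $P$. Thus $\bar P=P\cap M$, which gives (1).

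Let $F$ be a total lightface projective function on the reals. Applying (\ref{term}) to the formulae ``$n\in F(x)$'', we get a name in $M$ for $F(\sigma^{g})$. So $M[g]$ is closed under all such functions, and (2) follows by uniformization.
\end{proof}

Taking the trivial poset in the last argument, we see that $L[P]$ is also correct about projective statements. By (1), each real of $L[P]$ appears at a stage below $\omega_1^{L[P]}$. So the Continuum Hypothesis holds in $L[P]$.

\subsection{A sparse set of ordinals}
\begin{defn}
The poset $\IE$ consists of the pairs $(s,z)$ such that $z\in\R$, $s\subset\omega_1$ is a countable set of limit ordinals, and $\sup(s\cap\alpha)<\alpha$ for every $\alpha\in s$. We let $(s',z')\leq(s,z)$ if $s$ is an initial segment of $s'$, $s'\setminus s\subset C_z$, and $z\leq_T z'$.

For $E\subset\omega_1$, let $\mathcal G(E)$ be the set of $(s,z)\in\IE$ such that $s$ is an initial segment of $E$ and $E\setminus s\subset C_z$.
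\end{defn}

A descending sequence $\langle(s_n,z_n)\mid n<\omega\rangle$ has the lower bound $(\bigcup_ns_n,\bigoplus_nz_n)$. Any two elements $(s,z)$ and $(s',z')$ of $\mathcal G(E)$ have the common extension $(s\cup s',z\oplus z')$.

Expand the language of second order arithmetic by a predicate $\dot A$ of reals. Let $(s,z)\Vdash\dot A(x)$ if $x\in\WO$ and $|x|\in s$. The other atomic formulae are forced if they are true, and the clauses for $\lnot$, $\land$, and $\forall$ are the usual ones. For each formula $\psi$, the relation $(s,z)\Vdash\psi(\vec x)$ is projective in the codes. As usual, a condition forces $\psi(\vec x)$ if and only if no extension of it forces $\lnot\psi(\vec x)$.

\begin{lem}\label{prikry}
For every $\psi$, $\vec x$, and $(s,z_0)\in\IE$, there is a real $z$ such that $(s,z)$ decides $\psi(\vec x)$.
\end{lem}
\begin{proof}
Work in $L(\R)$. Give a function $f$ of the correct type the color $0$ if some condition in $\mathcal G(s\cup\ran(f))$ forces $\psi(\vec x)$, and the color $1$ otherwise. By Fact \ref{partition}, there is $z$ such that $C_z$ is homogeneous.

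Every $(s',z')\leq(s,z)$ belongs to $\mathcal G(s\cup\ran(f))$ for some $f\colon\omega_1\to C_z$ of the correct type. Indeed, let $f$ enumerate first $s'\setminus s$, and then the $\omega\cdot(\xi+1)$-th element of $C_{z'}$ above $\sup(s')$ for each $\xi<\omega_1$.

If the homogeneous color is $0$, then every extension of $(s,z)$ is compatible with a condition forcing $\psi(\vec x)$. So $(s,z)\Vdash\psi(\vec x)$. If it is $1$, then no extension of $(s,z)$ forces $\psi(\vec x)$. So $(s,z)\Vdash\lnot\psi(\vec x)$.
\end{proof}

For each $\psi$, Lemma \ref{prikry} is a projective statement. So it holds in $L[P]$ and in the models $M[g]$ of Lemma \ref{cond}.

\begin{proof}[Proof of Main Theorem \ref{main3}]
Work in $L[P]$. For $\alpha<\omega_1$, choose a countable $\beta(\alpha)>\alpha$ such that $\alpha$ is countable in $L_{\beta(\alpha)}[P]$, and a real $w_\alpha$ coding $L_{\beta(\alpha)}[P]$. Let $\langle D_\alpha\mid\alpha<\omega_1\rangle$ list the dense subsets of $\IE$ which are projective in the codes, with real parameters allowed.

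Build a descending sequence $\langle(s_\alpha,z_\alpha)\mid\alpha<\omega_1\rangle$ in $\IE$. At limit stages let $s_\alpha=\bigcup_{\xi<\alpha}s_\xi$. At successor stages choose
\[ (s_{\alpha+1},z_{\alpha+1})\leq(s_\alpha,z_\alpha\oplus w_\alpha)\quad\text{in }D_\alpha. \]
Let $E=\bigcup_\alpha s_\alpha$ and $A=\{x\in\WO\mid |x|\in E\}$. Then $E$ is unbounded in $\omega_1$, and each $(s_\alpha,z_\alpha)$ is in $\mathcal G(E)$. Interpret $\dot A$ as $A$. By the usual induction on formulae, $\psi(\vec x)$ is true if and only if some $(s_\alpha,z_\alpha)$ forces it. The elements of $\mathcal G(E)$ are pairwise compatible, and therefore
\begin{equation}\label{truth}
\text{every statement forced by an element of $\mathcal G(E)$ is true.}
\end{equation}

Let $\eta\geq\omega_1$ be a cardinal, and let $\lambda$ be a sufficiently large regular cardinal of $V$. Let $Z\prec(L_\lambda[P],\in,P)$ be countable and contain $\eta$ and $\langle s_\xi\mid\xi<\omega_1\rangle$. Let $M=L_{\bar\lambda}[P]$ be its collapse, and let $\alpha=\omega_1^{M}$. Since $\alpha$ is uncountable in $M$, we have $\bar\lambda<\beta(\alpha)$. Also $s_\alpha\subset\alpha$, and all elements added after stage $\alpha$ lie in $C_{w_\alpha}$. So
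\begin{equation}\label{gap}
E\cap\alpha=s_\alpha,\qquad E\setminus\alpha\subset C_{w_\alpha},\qquad E\cap[\alpha,\bar\lambda]=\emptyset.
\end{equation}
In particular, the collapse sends $E$ to $s_\alpha$.

\medskip
\noindent{\bf Claim.} If $g\subset\Col(\omega,\bar\eta)$ is $M$-generic and $z\in\R\cap M[g]$, then $(s_\alpha,z)\in\mathcal G(E)$.

\noindent{\bf Proof.} Let $z=\sigma^{g}$, where $\sigma\in M$ and $\sigma\subset\Col(\omega,\bar\eta)\times\omega$. For any $M$-generic $g'\subset\Col(\omega,\bar\eta)$, the model $M[g']$ has a real $v$ coding $\bar\eta$ and $\sigma$. The set $\R\cap L[v]$ is countable, so it is contained in $M[g']$ by projective correctness. Thus $\Pow(\bar\eta)\cap L[\sigma]\subset M[g']$. Applying this to two mutually generic filters, we get $\Pow(\bar\eta)\cap L[\sigma]\subset M$.

Hence $g$ is $L[\sigma]$-generic. Now $\sigma\in L[w_\alpha]$, and $\bar\eta$ is countable in $L[w_\alpha]$. So every element of $C_{w_\alpha}$ is a cardinal of $L[\sigma]$ above $\bar\eta$. It remains a cardinal in $L[\sigma][g]$, and therefore in $L[z]$. Thus $C_{w_\alpha}\subset C_z$, and the claim follows from (\ref{gap}). {\bf (Q.E.D. Claim.)}

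\medskip
We now prove (1). Let $B=\{x\mid\psi(x,r)\}$, where $\psi$ is a formula of the expanded language and $r\in\R$. After forcing with $\Col(\omega,\eta)$ the set $E$ is countable, so it is the first coordinate of a condition in the poset $\IE$ of the extension. Let $\tau$ be a $\Col(\omega,\eta)$-name for
\[ \{x\in\R\mid\exists z\in\R\ (E,z)\Vdash\psi(x,r)\}. \]
Let $Z$, $M$, and $g$ be as above, with $\tau,r\in Z$, and let $x\in\R\cap M[g]$. By Lemmas \ref{cond} and \ref{prikry}, there is $z\in M[g]$ such that $(s_\alpha,z)$ decides $\psi(x,r)$, and $M[g]$ computes the forcing relation correctly. By the Claim and (\ref{truth}), every such decision agrees with the truth value of $\psi(x,r)$. Therefore $\bar\tau^{g}=B\cap M[g]$. By Lemma \ref{criterion}, $B$ is $\eta$-universally Baire. Since $\eta$ was arbitrary, (1) holds.

For (2), let
\[ B=\{(x,y)\mid x\notin\WO\lor(y\in A\land|x|<|y|)\}. \]
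Since $E$ is unbounded, $\exists^{\R}B=\R$. So $(\exists^{\R}B)^{*}$ is the set of all reals in every generic extension. Let $\eta=\omega_1$, and let $T$ and $U$ witness that $B$ is $\eta$-universally Baire. Let $\dot x$ be a $\Col(\omega,\eta)$-name for an element of $\WO$ coding $\eta$.

Suppose that some condition $q$ forces $(\dot x,\dot y)\in p[T]$ for some name $\dot y$. Take $Z$ and $M$ as above with $T,q,\dot x,\dot y\in Z$, and take an $M$-generic filter $g$ containing the image of $q$. The collapsed names give a pair $(x,y)\in M[g]$ with
\[ (x,y)\in p[\bar T]\subset p[T]=B\quad\text{and}\quad|x|=\alpha. \]
Then $|y|\in E$ and $\alpha<|y|<\bar\lambda$, which contradicts (\ref{gap}). So it is forced that $\dot x\notin\exists^{\R}(B^{*})$. Hence $\exists^{\R}(B^{*})\neq(\exists^{\R}B)^{*}$ in the extension, and the pointclass is not productive.
\end{proof}

\end{document}
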